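\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lr}{\ell_R}
\newcommand{\ls}{\ell_S}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\srl}{srl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\Sep}{Sep}

\title[Stable reflection length]{Bounding stable reflection length
  in\\ an arbitrary Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that in a Coxeter group of rank $n$ the reflection length
  of the powers of an element either stays bounded or grows at a
  linear rate of at least $c/n$, where $c$ is an absolute constant.
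  The same gap holds for stable commutator length, and in both cases
  the order $1/n$ is optimal.  We also show that exact values are hard
  to obtain.  There is a Coxeter group in which computing reflection
  length is NP-complete, and one in which stable reflection length
  takes a transcendental value.
\end{abstract}
\maketitle

The reflection length $\lr(w)$ of an element $w$ of a Coxeter group $W$
is the least number of reflections with product $w$.  McCammond and
Petersen \cite{MP} proved that $\lr$ is bounded when $W$ is affine, and
they raised two problems: to show that it is unbounded beyond the
spherical and affine cases, and to find an easy way to compute it.
Duszenko \cite{Duszenko} solved the first, and Lewis, McCammond,
Petersen and Schwer \cite{LMPS} solved the second for affine groups.

In the remaining groups one would like to know how quickly $\lr$ grows.
Fournier-Facio, Lotz and Marquis \cite{FLM}, building on work of Caprace
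and Fujiwara \cite{CaF}, showed that $\lr(w^k)$ is either bounded or
grows linearly in $k$.  The rate is the \emph{stable reflection length}
$\srl(w)$.  They asked whether its positive values on a given group are
bounded away from zero \cite[Question~1.17]{FLM}, and they noted that
the same question is open for stable commutator length $\scl$.  Such a
gap was known for word hyperbolic groups \cite{CF} and for right-angled
Coxeter groups \cite{CH}.  Our main result establishes it for every
Coxeter group, with a bound that depends only on the rank and has the
optimal order.

\begin{mainthm}[Explicit gaps]\label{main:gap}
  Let $w$ be an element of a Coxeter group of rank $n$.  Either the
  powers of $w$ have bounded reflection length, in which case
  $\srl(w)=\scl(w)=0$, or
  \[ \srl(w)\geq 2\scl(w)\geq 10^{-6}/n. \]
  For every $n\geq5$ some Coxeter group of rank $n$ contains an element
  with $0<2\scl(w)\leq\srl(w)\leq 1/(n-3)$.
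\end{mainthm}

In particular there is no gap common to all Coxeter groups.  We have not
tried to optimize the factor $10^{-6}$.  Our other two results concern
exact values.  The first rules out an efficiently computable formula
extending the affine one, unless $\mathrm{P}=\mathrm{NP}$, even if the
formula is allowed to depend on the group.

\begin{mainthm}[Hardness]\label{main:np}
  There is a right-angled Coxeter group of rank $54$ in which it is
  NP-complete to decide, given a word $w$ in the standard generators and
  an integer $k$, whether $\lr(w)\leq k$.
\end{mainthm}

Stable reflection length is rational in virtually free Coxeter groups
\cite{Jaspars}, and \cite[Question~1.18]{FLM} asks whether it is always
rational.  It is not.

\begin{mainthm}[Transcendence]\label{main:trans}
  There is a right-angled Coxeter group with an element whose stable
  reflection length is transcendental.
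\end{mainthm}

Sections~\ref{sec:length} to~\ref{sec:straight} collect background and
construct the quasimorphisms we use.  Section~\ref{sec:nested} contains
the main technical step: two walls crossed by a periodic geodesic at
least $800n$ periods apart are disjoint.  Theorem~\ref{main:gap} is
proved in Section~\ref{sec:gap}.  The last two sections, which rely only
on Section~\ref{sec:length}, prove Theorems~\ref{main:np}
and~\ref{main:trans}.

\section{Reflection length}\label{sec:length}

Throughout, $W$ is a Coxeter group with a finite standard generating set
$S$ of size $n$, its \emph{rank}.  The standard length function is $\ls$
and the set of reflections is $R$.  Our references for the general
theory are \cite{Humphreys,Davis}.

\begin{defn}[Stable lengths]
  The function $\lr$ is subadditive, invariant under conjugation and
  additive over direct products of Coxeter groups.  Hence removing a
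  factor $g$ from anywhere in a product changes its reflection length by
  at most $\lr(g)$.  We set $\srl(w)=\lim\lr(w^k)/k$, and subadditivity
  gives $\lr(w^k)\geq k\srl(w)$ for every $k\geq1$.  Using commutators
  in place of reflections, and even $k$, defines $\scl(w)$.  One always
  has $2\scl(w)\leq\srl(w)$ \cite[Lemma~1.15]{FLM}.
\end{defn}

The following is due to Dyer \cite{Dyer}.  For words that are not
reduced see also \cite[Section~2]{BGKM}.

\begin{prop}[Deleting letters]\label{prop:dyer}
  Given any word in $S$ representing $w$, the least number of letters
  whose deletion leaves a word representing the identity is $\lr(w)$.
  In particular, reflection length in a parabolic subgroup agrees with
  reflection length in $W$.
\end{prop}

A \emph{quasimorphism of defect at most $\delta$} is a function
$\phi\colon W\to\R$ with $|\phi(gh)-\phi(g)-\phi(h)|\leq\delta$ for all
$g,h$.  Its homogenization $\bar\phi(g)=\lim\phi(g^k)/k$ lies within
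$\delta$ of $\phi$, has defect at most $2\delta$ and vanishes on
reflections.  Together with the easy half of Bavard duality
\cite[Chapter~2]{Calegari}, this gives our lower bounds.

\begin{prop}[Quasimorphisms]\label{prop:qm}
  If $\phi$ has defect at most $\delta$, then
  $|\bar\phi(w)|\leq4\delta\scl(w)$ and
  $|\phi(w)|\leq2\delta\lr(w)+\delta$ for all $w\in W$.
\end{prop}

\section{Roots and walls}\label{sec:roots}

Let $V$ be the real vector space with basis $\{\alpha_s\mid s\in S\}$
and bilinear form $B(\alpha_s,\alpha_{s'})=-\cos(\pi/m_{ss'})$, with its
standard action of $W$.  We write $r_\alpha$ for the reflection in a
root $\alpha$.  For $z\in V$, the notation $z\geq0$ means that all
coordinates of $z$ are nonnegative, and $|z|$ is the sum of their
absolute values.  We need one deep fact about this representation
\cite[Theorem~1.1]{McMullen}.

\begin{thm}[McMullen]\label{thm:mcmullen}
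  The spectral radius on $V$ of an element of a Coxeter group is either
  $1$ or at least Lehmer's number $1.176\ldots$.
\end{thm}

\begin{defn}[Half-spaces]
  A root $\alpha$ determines the \emph{half-space}
  $X_\alpha=\{g\in W\mid g^{-1}\alpha\text{ is negative}\}$.  The
  partition $W=X_\alpha\sqcup X_{-\alpha}$ is its \emph{wall}.  Roots
  $\alpha$ and $\beta$ \emph{cross} if all four sets
  $X_{\pm\alpha}\cap X_{\pm\beta}$ are nonempty, and we write
  $\alpha\prec\beta$ if $X_\alpha\supsetneq X_\beta$.  For $x,x'\in W$
  let $\Sep(x,x')$ be the finite set of roots $\alpha$ with
  $x\notin X_\alpha$ and $x'\in X_\alpha$.
\end{defn}

The next proposition lists standard facts.  See \cite{BH,Fu} for (1),
\cite{Brink} for (2), and \cite{Deodhar,Krammer} for the rest.

\begin{prop}[Standard facts]\label{prop:facts}\leavevmode
  \begin{enumerate}
  \item Roots $\alpha\neq\pm\beta$ cross if and only if
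    $|B(\alpha,\beta)|<1$.  They are comparable under $\prec$ if and
    only if $B(\alpha,\beta)\geq1$.
  \item Each nonzero coordinate of a positive root is at least $1$.
  \item A bounded subset of $V$ contains finitely many roots.
  \item Intersections of parabolic subgroups are parabolic.  A root in
    the span of the roots of a parabolic subgroup is one of its roots.
    The Tits cone is convex and its points have parabolic stabilizers.
  \item If $W$ is irreducible, the normalizer of an infinite proper
    parabolic subgroup lies in a proper parabolic subgroup.
  \end{enumerate}
\end{prop}

Let $K$ be the cone of vectors $z\geq0$ with $B(z,\alpha_s)\leq0$ for
all $s$.  Its translates form the imaginary cone.  The following lemma
is known (compare \cite{Fu}), and we include the short proof.

\begin{lem}[Imaginary vectors]\label{lem:cone}\leavevmode
  \begin{enumerate}
  \item If $z\in K$ and $g\leq g'$ in Bruhat order, then $g'z-gz\geq0$.
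  \item If $\alpha\prec\beta$, then $z=\beta-\alpha$ lies in $WK$, and
    $B(z,gz)\leq B(z,z)=2-2B(\alpha,\beta)$ for all $g\in W$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For (1) we may assume $g'=r_\gamma g$, where $\gamma$ and
  $g^{-1}\gamma$ are positive roots.  Then
  $g'z-gz=-2B(z,g^{-1}\gamma)\gamma\geq0$.

  For $x\in X_\alpha\setminus X_\beta$ the vector $x^{-1}z$ is a sum of
  two positive roots, so some such $x$ minimizes $|x^{-1}z|$.  After
  translating $\alpha$ and $\beta$ we may assume $x=1$.  If $\alpha_s$
  is $-\alpha$ or $\beta$, then $B(z,\alpha_s)=1-B(\alpha,\beta)\leq0$.
  Otherwise $s\in X_\alpha\setminus X_\beta$, so
  $|z|\leq|sz|=|z|-2B(z,\alpha_s)$.  Thus $z\in K$.  Now $gz-z\geq0$ by
  (1), and therefore $B(z,gz-z)\leq0$.
\end{proof}

As a consequence, two walls that are far enough apart never form a grid
with a translate of themselves.  For larger grids see \cite{Caprace}.

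\begin{lem}[No grids]\label{lem:grid}
  Let $\alpha\prec\beta$ with $B(\alpha,\beta)\geq3$, and let $g\in W$.
  Suppose that $\alpha,\beta,g\alpha,g\beta$ all lie in $\Sep(x,x'')$,
  and that some $x'\in W$ lies in $X_\alpha$ and $X_\beta$ but in
  neither $X_{g\alpha}$ nor $X_{g\beta}$.  Then $\alpha\prec g\beta$.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:cone}, $B(\beta-\alpha,g\beta-g\alpha)\leq-4$.  So
  $|B(\gamma,\delta)|\geq1$ for some $\gamma\in\{\alpha,\beta\}$ and
  $\delta\in\{g\alpha,g\beta\}$.  The elements $x,x',x''$ occupy three
  of the four sets $X_{\pm\gamma}\cap X_{\pm\delta}$, so the fourth,
  $X_\delta\setminus X_\gamma$, is empty.  Hence
  $\alpha\preceq\gamma\prec\delta\preceq g\beta$.
\end{proof}

We now count chains of half-spaces.  This is a version of Brooks'
construction \cite{Brooks}, close to the one that Fern\'os, Forester and
Tao use for right-angled Artin groups \cite{FFT}.

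\begin{prop}[Counting chains]\label{prop:count}
  Fix $\alpha\prec\beta$ with $B(\alpha,\beta)\geq3$.  For a finite set
  $A$ of roots let $c(A)$ be the largest $m$ such that $A$ contains a
  chain
  \[ g_1\alpha\prec g_1\beta\prec g_2\alpha\prec g_2\beta\prec\cdots
     \prec g_m\alpha\prec g_m\beta \qquad(g_i\in W), \]
  and let $f(A)=c(A)-c(-A)$.  Then $\phi(g)=f(\Sep(1,g))$ is a
  quasimorphism of defect at most $9$.
\end{prop}

\begin{proof}
  Given $x_1,x_2,x_3\in W$, let $A_i$ be the set of roots whose
  half-space contains $x_i$ and neither of the other two.  For $i\neq j$
  we have $\Sep(x_i,x_j)=(-A_i)\sqcup A_j$.  We claim that
  \[ -2\leq c(\Sep(x_i,x_j))-c(-A_i)-c(A_j)\leq1. \]
  In a chain in $\Sep(x_i,x_j)$ the members of $-A_i$ come first, so at
  most one pair is split between the two parts.  This is the upper
  bound.  For the lower bound take longest chains in $-A_i$ and in
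  $A_j$, which we may assume are nonempty.  If $(g\alpha,g\beta)$ is the
  last pair of the former and $(g'\alpha,g'\beta)$ is the first pair of
  the latter, then $g\alpha\prec g'\beta$ by Lemma~\ref{lem:grid}.
  After discarding these two pairs the chains can be concatenated.

  Subtracting the claim for $(j,i)$ from the claim for $(i,j)$ shows
  that $f(\Sep(x_i,x_j))$ is within $3$ of $f(A_j)-f(A_i)$.  Since $f$
  is $W$-invariant, the choice $(x_1,x_2,x_3)=(1,g,gh)$ gives the
  result.
\end{proof}

\section{Straight elements}\label{sec:straight}

An element $w$ is \emph{straight} if $\ls(w^k)=k\ls(w)$ for all
$k\geq1$.  It is enough to study such elements, by the following known
fact (see \cite{Marquis} for much more).

\begin{lem}[Straightening]\label{lem:straighten}
  If $w$ has infinite order, there are a straight element $w'$ and an
  integer $k\geq1$ such that $w^k$ is conjugate to $(w')^k$.
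\end{lem}

\begin{proof}
  Let $L$ be an axis of $w$ in the Davis complex.  Each wall either
  contains $L$ or meets it at most once.  Choose $p\in L$ lying only on
  walls that contain $L$, and a chamber $C$ containing $p$.  The
  reflections in these walls generate a finite group $F$ normalized by
  $w$.  Choose $f\in F$ so that no wall of $F$ separates $C$ from
  $fwC$, and put $v=fw$.  Then no wall of $F$ separates any two of the
  chambers $v^jC$, and $v^jC$ contains $w^jp$.  So the number of walls
  between $C$ and $v^jC$ is proportional to $j\geq 0$, which says that a
  conjugate of $v$ is straight.  Finally all $v^{-j}w^j$ lie in the
  finite group $F$, so $v^k=w^k$ for some $k\geq1$.
\end{proof}

\begin{defn}[Time]\label{def:time}
  Let $w\neq1$ be straight, with reduced word $s_1\cdots s_\tau$.  Extend
  the sequence $s_i$ periodically to $i\in\Z$.  The elements given by
  $x_0=1$ and $x_i=x_{i-1}s_i$ form a geodesic line in the Cayley graph.
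  Put $\beta_i=x_{i-1}\alpha_{s_i}$ and
  $P=P(w)=\{\beta_i\mid i\in\Z\}$, so that
  $\Sep(x_i,x_j)=\{\beta_{i+1},\ldots,\beta_j\}$ for $i<j$.  The
  \emph{time} of $\beta_i$ is $t(\beta_i)=i/\tau$.  The following are
  immediate.
  \begin{enumerate}
  \item The element $w$ preserves $P$ and adds $1$ to time.  Moreover
    $w=r_{\beta_{i+\tau}}\cdots r_{\beta_{i+1}}$ for every $i$.
  \item If $\gamma,\delta\in P$ and $t(\gamma)<t(\delta)$, then either
    they cross or $\gamma\prec\delta$.
  \item A root lying between two members of $P$ in the order $\prec$
    belongs to $P$.
  \end{enumerate}
\end{defn}

\noindent\emph{From here through Proposition~\ref{prop:reverse}, $W$ is
irreducible and neither finite nor affine, so that $n\geq3$, and $w$ is
a straight element whose reduced word involves every generator.}

\begin{lem}[Leaving parabolic subgroups]\label{lem:leave}
  Every proper parabolic subgroup normalized by $w$ is finite.  For
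  $\delta\in P$, no proper parabolic subgroup has all of
  $\delta,w\delta,\ldots,w^{n-1}\delta$ among its roots.
\end{lem}

\begin{proof}
  Suppose $w\in gW_Jg^{-1}$ and let $\beta\in P$.  For large $k$ the
  walls of $w^{\pm k}\beta$ do not separate $1$ from $g$, so
  $\beta\in\Sep(w^{-k}g,w^kg)$.  Both $w^{\pm k}g$ lie in $gW_J$, so
  $r_\beta\in gW_Jg^{-1}$.  These reflections generate $W$, because
  $x_i=r_{\beta_i}\cdots r_{\beta_1}$.  Thus $w$ lies in no proper
  parabolic subgroup, and the first assertion follows from
  Proposition~\ref{prop:facts}(5).

  By the Cayley--Hamilton theorem the span of
  $\delta,\ldots,w^{n-1}\delta$ contains $w^j\delta$ for all $j\in\Z$.
  So the smallest parabolic subgroup with these $n$ roots is also the
  smallest one having the whole orbit among its roots.  It is infinite
  and normalized by $w$, and hence it is $W$.
\end{proof}

\section{Nested walls}\label{sec:nested}

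In this section we show that members of $P$ whose times differ by at
least $800n$ are comparable.  The estimates lose factors that are
exponential in $n$, and Theorem~\ref{thm:mcmullen} lets us recover them
in a number of periods that is linear in $n$.  Put
\[ H=18^n \qquad\text{and}\qquad m(z)=\max_{s\in S}|B(z,\alpha_s)|. \]

\begin{lem}[A test vector]\label{lem:test}
  There is a vector $u\geq0$ with $|u|\leq H$ and
  $B(u,\alpha_s)\leq-1/2$ for all $s$.  Consequently
  $|z|\leq2H\,m(z)$ for every $z\geq0$.
\end{lem}

\begin{proof}
  The symmetric matrix $A=2I-2B$ is nonnegative and irreducible.  Its
  Perron eigenvalue $\mu$ exceeds $2$, as $B$ is not positive
  semidefinite.  Consider the Coxeter group on $S\times\{0,1\}$ in which
  $(s,0)$ and $(s',1)$ have label $m_{ss'}$ for $s\neq s'$ and all other
  pairs commute.  Let $c_i$ be the product of the generators in
  $S\times\{i\}$.  An eigenvector of $A$ with eigenvalue $\nu$ has two
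  copies, which span a plane on which $c_0c_1$ acts with determinant $1$
  and trace $\nu^2-2$.  So the spectral radius $\lambda$ of $c_0c_1$
  satisfies $\lambda+\lambda^{-1}=\mu^2-2$.  By
  Theorem~\ref{thm:mcmullen} we have $\lambda>1.17$, whence
  $\mu>2.006$.

  Start with the Perron eigenvector $u$ whose largest coordinate is
  $200$.  It lies in $K$, and $B(u,\alpha_s)\leq-1/2$ for at least one
  $s$.  Call such generators good.  If $s$ is good, then replacing $u$
  by $3u+\alpha_s$ keeps $u$ in $K$, keeps good generators good, and
  makes the neighbors of $s$ in the Coxeter graph good.  After at most
  $n-1$ steps all generators are good, and
  $|u|\leq3^{n-1}(200n+\frac12)\leq18^n$.  Finally, for $z\geq0$ we have
  $|z|/2\leq|B(z,u)|\leq H\,m(z)$.
\end{proof}

\begin{lem}[Small inner products]\label{lem:small}
  Let $E\geq1$ and let $\alpha\prec\beta$ with
  $B(\alpha,\beta)\geq1+4HE^2$.  The roots $\delta$ with
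  $|B(\delta,\alpha)|<E$ and $|B(\delta,\beta)|<E$ are all roots of a
  single proper parabolic subgroup.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:cone} we may assume that $z=\beta-\alpha$ lies in
  $K$.  Then $8HE^2\leq|B(z,z)|\leq|z|\,m(z)\leq2H\,m(z)^2$, so
  $B(z,\alpha_s)\leq-2E$ for some $s$.  If a root $\delta$ has a nonzero
  coordinate at $s$, then $|B(z,\delta)|\geq2E$ by
  Proposition~\ref{prop:facts}(2), since all terms in the sum have the
  same sign.  So the roots in question are roots of
  $W_{S\setminus\{s\}}$.
\end{proof}

To apply this lemma we need one large inner product early on.

\begin{prop}[A distant pair]\label{prop:distant}
  There are $\gamma\prec\gamma'$ in $P$ with times in $(0,253n]$ and
  $B(\gamma,\gamma')\geq H^4$.
\end{prop}

\begin{proof}
  Let $u$ be the test vector, let $a_k=|w^ku|$, and let $b_k\geq1$ be the
  maximum of $B(\beta_i,\beta_j)$ over $1\leq i,j\leq k\tau$.
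  Telescoping gives
  \[ y:=w^ku-u=\sum_{i=1}^{k\tau}c_i\beta_i,\qquad
     c_i=-2B(u,\alpha_{s_i})\in[1,2H]. \]
  So $a_k$ is increasing and $a_k\geq k\tau$.  Since $w$ preserves $B$,
  we have $B(y,y)=-2B(u,y)\geq|y|\geq a_k-H$.  On the other hand
  $B(y,y)\leq(2Hk\tau)^2b_k$, and therefore
  \begin{equation}\label{eq:upper}
    a_k\leq5H^2k^2\tau^2b_k.
  \end{equation}

  Next we show that $a_k$ is almost supermultiplicative.  Let $z=w^ju$
  with $j\geq1$.  By Lemma~\ref{lem:test} there is a generator $q_1$
  with $2|B(z,\alpha_{q_1})|\geq a_j/H$.  Given $s\in S$, choose a path
  $q_1,\ldots,q_r=s$ in the Coxeter graph with $r\leq n$.  Since
  $2|B|\geq1$ on adjacent simple roots,
  \[ (1-q_r)\cdots(1-q_1)z=c\,\alpha_s
     \qquad\text{with } |c|\geq a_j/H. \]
  The left side is a signed sum of $2^r$ vectors $gz$ with
  $\ls(g)\leq n$.  For each of them $w^kgw^j\leq w^{k+n+j}$ in Bruhat
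  order, because the reduced word of $w^n$ contains every word of length
  at most $n$ as a subword.  Lemma~\ref{lem:cone} gives
  $|w^kgz|\leq a_{k+n+j}$, and so
  $|w^k\alpha_s|\,a_j\leq2^nH\,a_{k+n+j}$.  Write
  $\|w^k\|=\max_s|w^k\alpha_s|$ for the operator norm and put
  $Q=2^nH^2$.  Since $a_k\leq H\|w^k\|$, we obtain
  \begin{equation}\label{eq:super}
    \|w^k\|\,a_j\leq Q\,a_{k+n+j}\qquad\text{and}\qquad
    a_ka_j\leq Q\,a_{k+n+j}.
  \end{equation}

  Taking $k$ with $a_k\geq2Q$ shows that $a_j$ grows exponentially.  So
  the spectral radius of $w$ exceeds $1$, and
  Theorem~\ref{thm:mcmullen} gives $\|w^k\|\geq1.17^k$ for all $k$.  As
  $1.17^{19}>18$, we have $\|w^{250n}\|\geq H^{13}$.  The two
  inequalities in \eqref{eq:super} now give in turn
  \[ a_{251n+1}\geq H^{13}\tau/Q \qquad\text{and}\qquad
     a_{253n}\geq a_{252n+2}\geq H^{13}\tau^2/Q^2. \]
  On comparing with \eqref{eq:upper} the factor $\tau^2$ cancels:
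  \[ b_{253n}\geq\frac{H^{7}}{5\cdot4^n(253n)^2}\geq H^4. \]
  Two roots attaining this maximum are distinct and comparable.
\end{proof}

\begin{cor}[Successors]\label{cor:successor}
  For every $\alpha\in P$ and $L\geq0$ there is $\beta\in P$ with
  $\alpha\prec\beta$, $B(\alpha,\beta)\geq5H$ and
  $L<t(\beta)-t(\alpha)<L+254n$.
\end{cor}

\begin{proof}
  Since $H^4\geq1+4H(5H)^2$, Lemma~\ref{lem:small} applies with $E=5H$
  to the pair $\gamma\prec\gamma'$ just found.  By
  Lemma~\ref{lem:leave}, one of the $n$ roots $w^j\alpha$ with time in
  $(-L-n,-L]$ has inner product of absolute value at least $5H$ with
  $\gamma$ or $\gamma'$.  It precedes that root by
  Definition~\ref{def:time}(2), so the inner product is positive.  Now
  translate by $w^{-j}$.
\end{proof}

\begin{thm}[Nesting]\label{thm:nesting}
  If $\alpha,\delta\in P$ and $t(\delta)-t(\alpha)\geq800n$, then
  $\alpha\prec\delta$.
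\end{thm}

\begin{proof}
  Put $T=254n$.  Corollary~\ref{cor:successor}, applied twice with
  $L=0$, gives $\alpha\prec\beta\prec\gamma$ in $P$, with consecutive
  inner products at least $5H$ and consecutive time differences less
  than $T$.  Let $T<j\leq T+n$.  The line $(x_i)$ passes the walls of
  $\alpha$ and $\beta$ before those of $w^j\alpha$ and $w^j\beta$, so
  Lemma~\ref{lem:grid} gives $\alpha\prec w^j\beta\prec w^j\gamma$.
  Also $t(w^j\gamma)<t(\alpha)+3T+n<t(\delta)$.

  Suppose $\alpha\not\prec\delta$.  Then neither $w^j\beta$ nor
  $w^j\gamma$ precedes $\delta$, so both cross it.  Thus the $n$
  consecutive translates $w^{-j}\delta$ all cross $\beta$ and $\gamma$.
  By Lemma~\ref{lem:small} with $E=1$ they are roots of a proper
  parabolic subgroup, contradicting Lemma~\ref{lem:leave}.
\end{proof}

\section{Bounding stable reflection length}\label{sec:gap}

As in the word hyperbolic case \cite{CF}, the gap comes from showing
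that a long overlap of an axis with a reversed translate forces a power
of $w$ to be conjugate to its inverse.  Put $\Delta=800n$.  In the next
statement $W$ may be a standard parabolic subgroup of a larger Coxeter
group $\widehat W$.  This does not change the order $\prec$ on the roots
of $W$, and Definition~\ref{def:time}(3) holds for roots of
$\widehat W$ because $(x_i)$ is still a geodesic.

\begin{prop}[Reversals]\label{prop:reverse}
  Let $\alpha,\beta\in P$ with $t(\beta)-t(\alpha)\geq10\Delta$.  If
  $g\in\widehat W$ sends both $\alpha$ and $\beta$ into $-P$, then
  $gw^kg^{-1}=w^{-k}$ for some $k\geq1$.
\end{prop}

\begin{proof}
  Let $v=g^{-1}w^{-1}g$ and $P'=-g^{-1}P$, with time
  $t'(\gamma)=-t(-g\gamma)$.  Negation reverses $\prec$, so $(v,P',t')$
  has the properties listed in Definition~\ref{def:time} and
  Theorem~\ref{thm:nesting}, with the same $\tau$ and $\Delta$.  Shift
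  the two time functions so that $t(\alpha)=t'(\alpha)=0$.  The set $I$
  of roots strictly between $\alpha$ and $\beta$ lies in $P\cap P'$.  We
  compare $v$ and $w$ on $I$ by means of a function that depends only on
  the order: let $\rho(\gamma)$ be the number of roots $\delta$ with
  $\alpha\prec\delta\prec\gamma$.

  Let $\gamma\in P$ have $t(\gamma)\geq2\Delta$.  The roots counted by
  $\rho(\gamma)$ are the members of $P$ with time in $(0,t(\gamma))$,
  except those that cross $\alpha$ and those that cross $\gamma$.  By
  Theorem~\ref{thm:nesting} the exceptions have times in the disjoint
  intervals $(0,\Delta)$ and $(t(\gamma)-\Delta,t(\gamma))$.  The number
  of each kind is unchanged when $\gamma$ is replaced by $w\gamma$.
  Hence
  \begin{equation}\label{eq:shift}
    \rho(w\gamma)=\rho(\gamma)+\tau
    \qquad\text{if } t(\gamma)\geq2\Delta.
  \end{equation}
  The same description shows that
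  \begin{equation}\label{eq:compare}
    t(\gamma)-2\Delta\leq\rho(\gamma)/\tau\leq\max\{t(\gamma),0\}
    \qquad\text{for all }\gamma\in P.
  \end{equation}
  Both statements also hold for $(v,P',t')$.  In particular
  $\rho(\beta)\geq8\Delta\tau$, and so $t'(\beta)\geq8\Delta$.  Thus $I$
  contains all members of $P'$ with $t'$ in $[\Delta,\Delta+1]$.  These
  are roots of $W$, so $v\in W$ by Definition~\ref{def:time}(1).

  Let $E_r$ and $E'_r$ be the finite sets on which $\rho=r>0$ in $P$ and
  in $P'$.  If $r\leq5\Delta\tau$, their members succeed $\alpha$ and,
  by \eqref{eq:compare}, have time at most $7\Delta$, so they precede
  $\beta$.  They therefore lie in $I$, and $E_r=E'_r$.  If
  $r\geq2\Delta\tau$, then \eqref{eq:shift} and \eqref{eq:compare} give
  $wE_r=E_{r+\tau}$ and $vE'_r=E'_{r+\tau}$.  Take
  $r=\rho(w^{4\Delta}\alpha)$, which lies in
  $[2\Delta\tau,4\Delta\tau]$, and let $\sigma$ be the sum of the roots
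  in the nonempty set $E_r$.  We conclude that
  \[ v^j\sigma=w^j\sigma\qquad\text{for }0\leq j\leq n. \]
  The span $U$ of $\sigma,\ldots,w^{n-1}\sigma$ is $w$-invariant by the
  Cayley--Hamilton theorem, and $v$ agrees with $w$ on it.  So all the
  elements $v^{-j}w^j$ fix $U$ pointwise.

  The vector $z=w^\Delta\sigma-\sigma\in U$ is a sum of nonzero vectors
  $w^\Delta\gamma-\gamma$, each in $WK$ by Theorem~\ref{thm:nesting} and
  Lemma~\ref{lem:cone}.  Hence $z\geq0$, $z\neq0$, and the functional
  $-B(z,\cdot)$ lies in the Tits cone of $W$.  It is nonzero by
  Lemma~\ref{lem:test}.  The pointwise stabilizer in $W$ of its
  $\langle w\rangle$-orbit is a proper parabolic subgroup normalized by
  $w$, so it is finite by Lemma~\ref{lem:leave}.  It contains every
  $v^{-j}w^j$.  Two of these coincide, and thus $v^k=w^k$ for some
  $k\geq1$.
\end{proof}

We now drop the standing assumptions.  The examples with small stable
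length are elements that are reversed by an outer automorphism and very
nearly reversed by an inner one.

\begin{prop}[Optimality]\label{prop:optimal}
  For every odd $p\geq3$ there is a Coxeter group of rank $p+2$ with an
  element $w$ such that $\scl(w)>0$ and $\srl(w)\leq1/p$.
\end{prop}

\begin{proof}
  Let $W_0$ be the group of type $D_{p+1}$, consisting of the signed
  permutations of a basis $e_0,\ldots,e_{p-1},f$ with an even number of
  sign changes.  Attach a new generator to the end of a longest arm of
  its Coxeter graph by an edge labeled $\infty$.  The new generator
  commutes with the stabilizer of a basis vector, so the resulting
  Coxeter group is $W=F\rtimes W_0$, where $F$ is the free product of
  groups $\langle a_x\rangle$ of order two indexed by the basis vectors
  and their negatives.

  Define $e_j$ and $f_j$ for all $j\in\Z$ by $e_{j+p}=-e_j$ and
  $f_j=(-1)^jf$.  The map $\pi$ with $\pi e_j=e_{j+1}$ and
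  $\pi f_j=f_{j+1}$ has two sign changes, so it lies in $W_0$.  Let
  $w=a_{e_0}a_{f_0}\pi$.  Then
  \[ y:=w^{2p}=a_{e_0}a_{f_0}a_{e_1}a_{f_1}\cdots
     a_{e_{2p-1}}a_{f_{2p-1}}\in F. \]
  Let $\sigma$ be the signed permutation with $\sigma e_j=e_{-j}$ and
  $\sigma f_j=f_{-1-j}$.  It has $p$ sign changes, so $\sigma\notin W_0$.

  If $y^k$ were conjugate to $y^{-k}$ for some $k\geq1$, an element of
  $W_0$ would carry the cyclically reduced word $y^k$ to a cyclic shift
  of its reverse.  The letters $a_{\pm f}$ occur more often than the
  others, so this element would send $e_j\mapsto e_{c-j}$ and
  $f_j\mapsto f_{c-1-j}$ for some $c$.  But that map is
  $\pi^c\sigma\notin W_0$.  So no positive power of $w$ is conjugate to
  its inverse.  In a word hyperbolic group, such as the virtually free
  group $W$, this implies $\scl(w)>0$ \cite[Theorem~A]{CF}.

  Now let $y'$ be obtained from $y$ by deleting $a_{e_0}$ and $a_{e_p}$,
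  and let $\sigma'$ agree with $\sigma$ except that $\sigma'e_0=-e_0$.
  Then $\sigma'\in W_0$ conjugates $y'$ to its inverse.  So each even
  power of $y'$ is a product of conjugates of $\sigma'$ and its inverse,
  one of each, and $\lr((y')^k)$ is bounded.  Hence
  $\lr(w^{2pk})\leq2k+O(1)$.
\end{proof}

\renewcommand{\themainthm}{\ref{main:gap}}
\begin{mainthm}[Explicit gaps]
  Let $w$ be an element of a Coxeter group of rank $n$.  Either the
  powers of $w$ have bounded reflection length, in which case
  $\srl(w)=\scl(w)=0$, or $\srl(w)\geq2\scl(w)\geq10^{-6}/n$.  For every
  $n\geq5$ some Coxeter group of rank $n$ contains an element with
  $0<2\scl(w)\leq\srl(w)\leq1/(n-3)$.
\end{mainthm}

\begin{proof}
  The last assertion is Proposition~\ref{prop:optimal}, with a direct
  factor of order two added when $n$ is even.  For the first, suppose
  that $\lr(w^k)$ is unbounded.  By Lemma~\ref{lem:straighten} we may
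  assume that $w$ is straight.  Let $J_1,\ldots,J_q$ be the components
  of the Coxeter graph on the generators occurring in $w$, and write
  $w=w_1\cdots w_q$ with $w_i\in W_{J_i}$.  Each $w_i$ is straight and
  involves all of $J_i$, so each $W_{J_i}$ is infinite.  The set
  $\Sep(1,w^k)$ is the disjoint union of the sets
  $\Sep(1,w_i^k)\subset P(w_i)$, and different $P(w_i)$ are orthogonal.

  One factor, say $w_1$, has powers of unbounded reflection length.
  Then $W_{J_1}$ is not affine, since reflection length is bounded on
  affine groups \cite[Theorem~A]{MP}.  Also no positive power of $w_1$
  is conjugate in $W$ to its inverse, since $ghg^{-1}=h^{-1}$ implies
  $\lr(h^{2k})=\lr(h^kgh^{-k}g^{-1})\leq2\lr(g)$.  We apply the
  preceding results to $w_1\in W_{J_1}$, with $\Delta=800|J_1|$.

  By Corollary~\ref{cor:successor} choose $\alpha\prec\beta$ in $P(w_1)$
  with $B(\alpha,\beta)\geq3$ and
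  $10\Delta<t(\beta)-t(\alpha)<11\Delta$.  Let $c$ and $\phi$ be the
  functions that Proposition~\ref{prop:count} attaches to this pair in
  the whole group $W$.  By Theorem~\ref{thm:nesting} the translates of
  the pair under the powers of $w_1^{12\Delta}$ form a chain, so
  \[ c(\Sep(1,w^k))\geq k/(12\Delta)-O(1). \]
  We claim that $c(-\Sep(1,w^k))=0$.  Otherwise some $g\in W$ sends
  $\alpha$ and $\beta$ into $-\Sep(1,w^k)$.  The images are not
  orthogonal, so they lie in the same set $-P(w_i)$.  By
  Lemma~\ref{lem:cone}, $B(\beta-\alpha,g\beta-g\alpha)\neq0$, so $i=1$.
  Proposition~\ref{prop:reverse} then makes a positive power of $w_1$
  conjugate to its inverse, a contradiction.

  Thus $\bar\phi(w)\geq1/(12\Delta)$, and Proposition~\ref{prop:qm}
  gives
  \[ \scl(w)\geq\frac{1}{36\cdot12\Delta}\geq\frac{1}{345600\,n}.
     \qedhere \]
\end{proof}

By Proposition~\ref{prop:dyer}, whether $\lr(w^k)$ is bounded does not
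depend on the parabolic subgroup in which it is measured.  This settles
a further question recorded as open in \cite{FLM}, following
\cite{BGKM}.

\begin{cor}[Parabolic subgroups]
  An element of a parabolic subgroup $W'$ of $W$ has positive stable
  commutator length in $W'$ if and only if it does in $W$.
\end{cor}

\section{Computing reflection length}\label{sec:np}

From now on all Coxeter groups are right-angled, meaning that two
generators either commute or generate an infinite group.  We show that
reflection length in such groups can express a choice among the
subsequences of a list of group elements.

\begin{defn}[Diagrams and weights]
  Write a word around a circle.  A \emph{diagram} on it is a set of
  chords with distinct endpoints, each joining two equal letters, such
  that crossing chords carry distinct commuting letters.  It is a
  standard consequence of Tits' solution of the word problem that a word
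  represents the identity if and only if some diagram matches all of its
  letters.  Suppose each generator is given a positive integer
  \emph{weight}.  The \emph{cost} of a diagram is the total weight of
  its unmatched letters, and $\|g\|$ denotes the least cost of a diagram
  on a word for $g$.
\end{defn}

When all weights are $1$ this is $\lr(g)$, by
Proposition~\ref{prop:dyer}.  The general case is no different.

\begin{lem}[Removing weights]\label{lem:weights}
  Replace each generator $s$ of weight $k$ by $k$ commuting copies, with
  copies of different generators commuting exactly when the originals
  do.  Let $\iota$ be the homomorphism that sends $s$ to the product of
  its copies.  Then $\|g\|=\lr(\iota(g))$.  In particular $\|\cdot\|$ is
  independent of the word, subadditive and invariant under conjugation.
\end{lem}

\begin{proof}
  Replacing each chord of a diagram by one chord for each copy shows
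  $\lr(\iota(g))\leq\|g\|$.  Conversely, given a diagram on the image
  word, keep for each $s$ only the copy that is unmatched least often.
  This is a diagram on the original word whose weighted cost is no
  larger.
\end{proof}

Let $G$ be a weighted right-angled Coxeter group and let $q\geq1$.  Form
the right-angled Coxeter group
\[ G[q]=\bigl(G\times\langle b,b'\rangle\bigr)*\langle x_1\rangle*
   \cdots*\langle x_q\rangle, \]
where $\langle b,b'\rangle$ is infinite dihedral, $b$ and $b'$ have
weight $6q$, and $x_j$ has weight $j$.

\begin{prop}[Selection]\label{prop:select}
  Let $g_i,h_i\in G$ and $\xi_i\in\{1,\ldots,q\}$ for $1\leq i\leq N$,
  and put
  \[ \omega=\prod_{i=1}^N\bigl(b\,x_{\xi_i}g_ix_{\xi_i}h_i\,b'\bigr)
     \cdot(b'b)^N\in G[q]. \]
  Then
  \[ \|\omega\|=\min_{\epsilon\in\{0,1\}^N}\Bigl(
     \sum_{\epsilon_i=0}\|g_i\|+\sum_{\epsilon_i=1}2\xi_i
     +\Bigl\|\prod_{i=1}^Ng_i^{\epsilon_i}h_i\Bigr\|\Bigr). \]
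\end{prop}

\begin{proof}
  Given $\epsilon$, remove $g_i$ when $\epsilon_i=0$ and the two letters
  $x_{\xi_i}$ around it when $\epsilon_i=1$.  What remains equals
  $\prod g_i^{\epsilon_i}h_i$.  This proves the upper bound.

  For the lower bound take any diagram on $\omega$.  Call the $4N$
  letters $b,b'$ the \emph{frame} and suppose $k$ of them are unmatched.
  They divide the circle into $4N$ arcs, each having as its \emph{type}
  the ordered pair of letters at its ends.  Every \emph{block}
  $x_{\xi_i}g_ix_{\xi_i}h_i$ fills an arc of type $(b,b')$, and exactly
  two arcs have equal letters at their ends.

  The frame chords do not cross one another, so they cut the disk into
  $2N-k/2+1$ regions.  Around any region, the letter ending one arc
  equals the letter starting the next.  So at most two regions have a
  single arc, and a region with two arcs contains at most one block.  If
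  $d$ denotes the number of arcs of a region, then $\sum(d-2)=k-2$.
  Hence the regions with $d\geq3$ satisfy $\sum(d-2)\leq k$ and have at
  most $3k$ arcs in total.  We conclude that at most $3k$ blocks share a
  region with another block.

  A chord between letters $x_j$ crosses no other chord.  Erase all such
  chords that join different blocks, and discard the frame.  The first
  step raises the cost by at most $3k\cdot2q$ and the second lowers it
  by $6qk$.  Now put $\epsilon_i=0$ if the two letters $x_{\xi_i}$ of
  block $i$ are joined, and $\epsilon_i=1$ otherwise.  In the first case
  the letters of $g_i$ are matched only among themselves, at a cost of
  at least $\|g_i\|$.  In the second case the two letters $x_{\xi_i}$
  are unmatched and cost $2\xi_i$.  The remaining letters carry a
  diagram on a word for $\prod g_i^{\epsilon_i}h_i$.
\end{proof}

We apply this to products of groups that contain free subgroups.  The
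use of such products to simulate computation goes back to Mihailova, and
related subset sum problems are studied in \cite{MNU}.  Let $U$ be the
free product of four groups of order two, with generators
$a_1,a_2,e_1,e_2$, and put $a=a_1a_2$ and $e=e_1e_2$.  The conjugates
$a^jea^{-j}$ have reflection length $2$ and form a basis of a free
group.

\renewcommand{\themainthm}{\ref{main:np}}
\begin{mainthm}[Hardness]
  There is a right-angled Coxeter group of rank $54$ in which it is
  NP-complete to decide, given a word $w$ in the standard generators and
  an integer $k$, whether $\lr(w)\leq k$.
\end{mainthm}

\begin{proof}
  Let $G=U^3$ with all weights $1$, and apply Lemma~\ref{lem:weights} to
  $G[3]$.  The result has rank $12+36+6=54$.  The problem is in NP
  because a diagram is a certificate.

  We reduce from positive one-in-three satisfiability, which is
  NP-complete \cite[Problem~LO4]{GJ}: given three-element subsets
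  $C_1,\ldots,C_m$ of $\{1,\ldots,p\}$, decide whether some set meets
  each of them exactly once.  We may assume $m\geq2$.  For $1\leq j<m$
  and $1\leq v\leq p$ let $z_{j,v}$ be $a^{jp+v}ea^{-jp-v}$, placed in
  the first factor of $G$ if $j$ is odd and in the second if $j$ is
  even.  Let $z_{0,v}=z_{m,v}=1$, and let $c_j$ be $a^jea^{-j}$ in the
  third factor.  For $1\leq j\leq m$ put
  \[ g_{j,v}=\begin{cases}
       z_{j-1,v}^{-1}\,z_{j,v}\,c_j&\text{if }v\in C_j,\\
       z_{j-1,v}^{-1}\,z_{j,v}&\text{otherwise.}\end{cases} \]
  List these elements by increasing $j$, with $v$ increasing when $j$ is
  odd and decreasing when $j$ is even.  Use this list in
  Proposition~\ref{prop:select}, with $\xi_i=\lr(g_i)/2\in\{1,2,3\}$,
  with $h_i=c_j^{-1}$ at the last position belonging to $j$, and with
  $h_i=1$ elsewhere.  The word $\omega$ is built in polynomial time, and
  $\|\omega\|\leq\sum\lr(g_i)$ if and only if
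  $\prod g_i^{\epsilon_i}h_i=1$ for some $\epsilon$.

  If this product is trivial, then exponent sums in the three free
  groups show that $\epsilon_{j,v}$ is independent of $j$ and that each
  $C_j$ contains exactly one $v$ with $\epsilon_{j,v}=1$.  Conversely,
  under these conditions the $c_j$ cancel, and so do the $z_{j,v}$,
  because their inverses appear next in the same factor and in the
  opposite order.
\end{proof}

\section{A transcendental example}\label{sec:trans}

Let $\chi_k$ be $1$ if $k\in\{1,2,4,8,\ldots\}$ and $0$ otherwise, and
let $\theta_k=\sum_{j\geq0}2^{-j-1}\chi_{k+j}\in[0,1]$.  For $k\geq1$ we
have
\begin{equation}\label{eq:values}
  \chi_{2k}=\chi_k\qquad\text{and}\qquad2\theta_k=\theta_{k+1}+\chi_k.
\end{equation}
The number $\theta_1=\sum_{i\geq0}2^{-2^i}$ is transcendental by a
theorem of Kempner \cite{Kempner}.  We realize it as the best scoring
rate in a game, and then encode the game by
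Proposition~\ref{prop:select}.

\begin{defn}[Tokens and rules]
  There are six stacks, and $[k]_i$ denotes a token of size $k\geq1$ on
  stack $i$.  Its \emph{value} is $\theta_k$ if $i\leq4$ and $\chi_k$ if
  $i\geq5$.  The following rules consume the tokens on the left and
  produce those on the right.
  \[ \begin{array}{ll@{\qquad\quad}ll}
    (1)&[1]_1\to[1]_2 &(5)&[2k]_5\to[k]_6\\
    (2)&[k]_2\to[k]_3 &(6)&[k]_6\to[k]_5\\
    (3)&[k]_2\to[k]_4 &(7)&[k]_5\to\varnothing\\
    (4)&[k]_3,[k]_4\to[k+1]_2,[k]_5 &(8)&[1]_5\to\varnothing
  \end{array} \]
  By \eqref{eq:values} no rule increases the total value, and rule (8)
  lowers it by exactly $1$.
\end{defn}

\begin{defn}[Moves]
  Let $U_0$ be the free product of sixteen groups of order two, with
  generators $d'_j,d''_j$ for $1\leq j\leq8$, and put $d_j=d'_jd''_j$.
  Let $G=U_0\times U^6$, with one factor $U$ for each stack.  Rule $(j)$
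  with parameter $k$ defines an element $m_j(k)\in G$, where $k=1$ for
  rules (1) and (8).  Its coordinate in $U_0$ is $d_j^k$.  Its
  coordinate in stack $i$ is $a^le$ if the rule produces $[l]_i$, is
  $a^{-l}e^{-1}$ if the rule consumes $[l]_i$, and is trivial otherwise.

  For $2\leq j\leq7$ we have $m_j(k)=y_j^{k-1}m_j(1)$, where $y_j$ has
  coordinate $d_j$ in $U_0$ and powers of $a$ elsewhere.  The fourteen
  elements $m_j(1)$ and $y_j$ are the \emph{moves}.  The \emph{score} of
  a sequence of moves is the number of terms equal to $m_8(1)$.
  Finally, let $h$ be $ea$ in the first stack.  It commutes with every
  move, because the only move involving that stack has coordinate
  $(ea)^{-1}$ there.
\end{defn}

One should think of $h^N$ as a supply of $N$ tokens.  An arbitrary
sequence of moves need not describe a legal play, but the next lemma
shows that any excess score is paid for in reflection length.

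\begin{lem}[Bounding the score]\label{lem:score}
  There is a positive integer $M$ with the following property.  If
  $N\geq1$ and $g$ is $h^N$ times the product of a sequence of moves
  with score $\Gamma$, then $\Gamma\leq N\theta_1+M\lr(g)+M$.
\end{lem}

\begin{proof}
  For $x\in U$ let $c_i(x)$ be the sum, over all occurrences of words
  $e_2a^le_1$ with $l\geq1$ in the reduced word of $x$, of the value of
  $[l]_i$.  Values are bounded and a cut in a word splits at most one
  occurrence.  Since the Cayley graph of $U$ is a tree, it follows as in
  \cite{Brooks} that $c_i(x)-c_i(x^{-1})$ is a quasimorphism.  Let
  $\phi$ be the sum of these six functions, each applied to its own
  stack.  In the same way, counting the subwords $d''_id'_j$ with
  $i\neq j$ in the factor $U_0$ and subtracting the count for the
  inverse defines a quasimorphism $\psi$ on $G$.

  Cut the sequence into \emph{phases}, that is, maximal runs of moves
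  belonging to one rule, and suppose there are $p$ of them.  Then
  $\psi(g)\geq p-1$.  The product of a phase has the form
  $m_j(k_1)\cdots m_j(k_r)y_j^{k'}$ with $r,k'\geq0$, the last factor
  being absent for $j=1,8$.  Its coordinate in a stack used by the rule
  is
  \[ a^{l_1}e\cdots a^{l_r}e\,a^{l'}\qquad\text{or}\qquad
     a^{-l_1}e^{-1}\cdots a^{-l_r}e^{-1}a^{-l'}. \]
  This coordinate contributes to $\phi$ the total value of tokens of
  sizes $l_2,\ldots,l_r$, with a plus sign in the first case and a minus
  sign in the second.  So $\phi$ is at most $0$ on every phase, and it
  equals $1-r$ on a phase of rule (8).  Also
  $\phi(h^N)=(N-1)\theta_1$.  If $\phi$ has defect at most $\delta$, we
  obtain
  \[ \phi(g)\leq N\theta_1-\Gamma+(\delta+1)p. \]
  By Proposition~\ref{prop:qm}, both $|\phi(g)|$ and $p\leq\psi(g)+1$
  are at most a constant multiple of $\lr(g)+1$.
\end{proof}

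\begin{lem}[A good play]\label{lem:play}
  For $N=2^r$ there is a sequence of at most $11N$ moves, with score at
  least $N\theta_1-1$, such that $h^N$ times its product has reflection
  length $O(r^2)$.
\end{lem}

\begin{proof}
  Using a rule with parameter $k$ takes $k$ moves.  Begin by using rule
  (1) $N$ times.  Then, for $k=1,\ldots,r$ in turn, stack $2$ holds $2m$
  tokens of size $k$, where $m=2^{r-k}$.  Use rule (2) $m$ times, then
  rule (3) $m$ times, then rule (4) $m$ times.  This leaves $m$ tokens
  of size $k+1$ on stack $2$ and $m$ tokens of size $k$ on stack $5$.
  If $\chi_k=0$, discard the latter by rule (7).  If $\chi_k=1$, halve
  all of them by rule (5) and return all of them by rule (6), repeating
  until they have size $1$, and then use rule (8) $m$ times.

  Stage $k$ takes at most $5mk$ moves, so the total is at most
  $N+5N\sum k2^{-k}=11N$.  The score is
  $\sum_{k\leq r}2^{r-k}\chi_k\geq N\theta_1-1$.  There are $O(r^2)$
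  phases, and each contributes a power of some $d_j$, of reflection
  length $2$, to the factor $U_0$.  The first stack cancels against
  $h^N$.  In the other stacks, a phase that consumes $m$ tokens of size
  $l$ contributes $(a^{-l}e^{-1})^m=e\,(a^le)^{-m}e^{-1}$.  After
  removing the two outer factors $e^{\pm1}$ from each such term,
  everything cancels except $a^{r+1}e$ on stack $2$.  That element has
  reflection length at most $4$.
\end{proof}

\renewcommand{\themainthm}{\ref{main:trans}}
\begin{mainthm}[Transcendence]
  There is a right-angled Coxeter group with an element whose stable
  reflection length is transcendental.
\end{mainthm}

\begin{proof}
  Give every generator of $G$ weight $2M$, with $M$ as in
  Lemma~\ref{lem:score}, so that $\|g\|=2M\lr(g)$ on $G$.  Let
  $g_1,\ldots,g_{154}$ be the list of the fourteen moves repeated eleven
  times.  Put $\xi_i=\|g_i\|/2-1$ if $g_i=m_8(1)$ and
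  $\xi_i=\|g_i\|/2$ otherwise.  These are positive integers, and we let
  $q$ be the largest.  With $h_1=h$ and $h_i=1$ for $i>1$, define
  \[ w=\prod_{i=1}^{154}\bigl(b\,x_{\xi_i}g_ix_{\xi_i}h_i\,b'\bigr)
     \in G[q]\qquad\text{and}\qquad C=\sum_{i=1}^{154}\|g_i\|. \]
  The powers of $b'b$ have bounded norm, so
  Proposition~\ref{prop:select} gives
  \[ \|w^N\|=NC+\min\bigl(2M\lr(g)-2\Gamma\bigr)+O(1). \]
  Here the minimum runs over the subsequences of $N$ consecutive copies
  of $g_1,\ldots,g_{154}$, the number $\Gamma$ is the score of the
  subsequence, and $g$ is $h^N$ times its product.

  By Lemma~\ref{lem:score} the minimum is at least $-2N\theta_1-2M$.
  Every sequence of at most $11N$ moves occurs as a subsequence, so by
  Lemma~\ref{lem:play} the minimum is at most $-2N\theta_1+O(r^2)$ when
  $N=2^r$.  The limit of $\|w^N\|/N$ exists by subadditivity, and it is
  therefore $C-2\theta_1$.  By Lemma~\ref{lem:weights} this
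  transcendental number is $\srl(\iota(w))$.
\end{proof}

The groups in the last two sections contain products of nonabelian free
groups, and the proofs depend on this.  We do not know whether stable
reflection length is rational in every word hyperbolic Coxeter group.

\end{document}
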